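# A short proof of the approximation guarantee for centroid trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search tree on a tree (STT) locates a vertex of a tree by repeatedly querying a vertex and continuing in one of the remaining components. Always querying a weighted centroid yields a *centroid tree*. Berendsohn, Golinsky, Kaplan, and Kozma [ICALP 2023] proved that its cost is at most $2-2^{-\Delta}$ times the optimum, where $\Delta$ is the maximum degree of the underlying tree. Their proof combines induction, projections of search trees, and an analysis of three cases.

We obtain the same bound by a direct charging argument that needs none of these. Its central step uses only that two subtrees of a rooted tree are nested or disjoint. The argument also gives the degree-free bound with its sharp additive term, and it extends to $\alpha$-centroid trees.

## 1 Introduction

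A binary search tree (BST) describes a strategy for finding a vertex on a path. Search trees on trees (STTs) describe such strategies when the path is replaced by an arbitrary tree $\mathcal T$. To build one, choose a vertex $r$ as the root, and attach to it recursively built search trees on the components of $\mathcal T-r$.

Given weights on the vertices, one wants a search tree of small weighted depth. On a path, the optimum can be found in quadratic time [7]. For general trees there is an approximation scheme [3], but a much simpler greedy rule already comes within a constant factor.

**Centroid trees.** We first fix notation. Let $\mathcal T$ have vertex set $V$ and weights $w:V\to\mathbb R_{\ge0}$, and write $w(X)=\sum_{x\in X}w(x)$ for $X\subseteq V$. For a search tree $T$, let $T_r$ be the *set* of descendants of $r$, including $r$. Giving the root depth $1$, put
$$\mathtt{cost}(T)=\sum_{x\in V}w(x)\cdot\mathtt{depth}_T(x),$$
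and let $\mathtt{OPT}(\mathcal T,w)$ be the least cost of a search tree on $\mathcal T$.

A search tree $C$ is a *centroid tree* if $w(C_u)\le\frac12w(C_v)$ whenever $u$ is a child of $v$. Such a tree always exists, by an argument going back to Jordan [6]. It need not be unique, and $\mathtt{cent}(\mathcal T,w)$ denotes the largest cost of one. Mehlhorn [8] analyzed this kind of weight balancing for BSTs. For arbitrary trees, Berendsohn, Golinsky, Kaplan, and Kozma proved the following two guarantees.

**Theorem 1.1** ([2, Theorem 1.1]). *For every tree $\mathcal T$ and all weights $w\ge0$ with total $m$,*
$$\mathtt{cent}(\mathcal T,w)\le2\cdot\mathtt{OPT}(\mathcal T,w)-m.$$

**Theorem 1.2** ([2, Theorem 1.3]). *For every tree $\mathcal T$ of maximum degree $\Delta$ and all weights $w\ge0$,*
$$\mathtt{cent}(\mathcal T,w)\le\left(2-2^{-\Delta}\right)\cdot\mathtt{OPT}(\mathcal T,w).$$

Theorem 1.2 is the main result of [2], where its constant is also shown to be best possible for each $\Delta\ge3$. The purpose of this paper is to give a simpler proof of it. Theorem 1.1 follows along the way.

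The proof in [2] compares a centroid tree $C$ with a search tree $T$ by induction on $|V|$. It follows the path in $C$ towards the root of $T$ until one of three stopping conditions holds. It then deletes the visited vertices and recurses on the *projections* of $T$ to the remaining components. This requires a theorem on projections, a second induction for the cost of the path, and a lower bound on $\mathtt{cost}(T)$ for each stopping condition.

We leave both trees fixed and charge each set $C_v$ to its highest vertex in $T$. The sets charged to one vertex $r$ form a chain in which the weight at least halves at each step. The vertex $r$ pays for at most $\Delta+1$ of them, which gives the factor $1+\frac12+\dots+2^{-\Delta}$. The children of $r$ pay for the others, using weight that their own chains do not cover.

**Approximate centroid trees.** Replacing $\frac12$ by $\alpha\in(0,1)$ in the definition gives the *$\alpha$-centroid trees* of [2]. Let $\mathtt{cent}^\alpha(\mathcal T,w)$ be the largest cost of such a tree, or $0$ if there is none. Their approximation ratio is at most $1/(1-\alpha)$ [2, Theorem 1.7]. Changing two constants in our proof gives a ratio that depends on the degree.

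**Theorem 1.3.** *For every $\alpha\in(0,1)$, every tree $\mathcal T$ of maximum degree $\Delta$, and all weights $w\ge0$,*
$$\mathtt{cent}^\alpha(\mathcal T,w)\le\frac{\max\{\alpha,\,1-\alpha^{\Delta+1}\}}{1-\alpha}\cdot\mathtt{OPT}(\mathcal T,w).$$

**Structure of the paper.** Section 2 sets up the charging scheme. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3. Section 5 closes with an open question. No proof relies on an outside result. The running-time results of [2] are a separate matter and are not treated here.

**Related work.** Several ideas in our proof come from [2, Section 4]. These are following the centroid subtrees that contain a given vertex, summing their weights as a geometric series, considering differences of consecutive subtrees, and using the degree in a pigeonhole argument. Our contribution is the accounting in Lemma 3.1, which handles all vertices of $T$ at once and replaces the projections, the inductions, and the cases. Viewing the cost as the total weight of a laminar family is standard; see, e.g., Szyfelbein [9].

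For uniform weights, Angelidakis, Makarychev, and Oparin [1] had earlier obtained a factor of $2$ for the centroid rule, in the language of hub labelings and by linear programming duality. When edges are queried instead of vertices, Cicalese, Jacobs, Laber, and Molinaro [4] proved a factor of $2$ for the analogous greedy rule, and Høgemo [5] established the tight factor $3/2$.

## 2 Preliminaries

We call a set of vertices *connected* if it induces a connected subgraph of $\mathcal T$, and we write $X-Y$ for set difference.

**Observation 2.1.** *Let $T$ be a search tree on a tree of maximum degree $\Delta$.*

- *(a) $\mathtt{cost}(T)=\sum_{r\in V}w(T_r)$.*
- *(b) Any two of the sets $T_r$ are nested or disjoint.*
- *(c) Each $T_r$ is connected. The components of $T_r-\{r\}$ are the sets $T_s$ for the children $s$ of $r$, and there are at most $\Delta$ of them.*

Part (a) holds because $x$ lies in exactly $\mathtt{depth}_T(x)$ of the sets $T_r$. Part (b) holds in every rooted tree. Part (c) follows from the definition of a search tree, since each component contains a neighbor of $r$ in $\mathcal T$.

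**Chains.** Fix a centroid tree $C$ and an arbitrary search tree $T$. We call the sets $C_v$ *clusters*. From now on, "child" and "depth" refer to $T$.

The *chain* of a vertex $r$ consists of all clusters $X$ with
$$r\in X\subseteq T_r.$$
Let $c(r)$ be the sum of their weights.

**Lemma 2.1.** $\mathtt{cost}(C)=\sum_{r\in V}c(r)$.

*Proof.* By Observation 2.1(a) for $C$, it suffices to show that each cluster $X$ belongs to exactly one chain. This is the familiar fact that a connected set contains its lowest common ancestor (cf. [2, Lemma 2.1]). To prove it, take a deepest vertex $r$ with $X\subseteq T_r$. If $r\notin X$, then the connected set $X$ lies in $T_s$ for a child $s$ of $r$, contrary to the choice of $r$. So $X$ is in the chain of $r$. If $X$ is also in the chain of $r'$, then $r\in T_{r'}$ and $r'\in T_r$, so $r=r'$. ∎

**Layers.** The clusters in the chain of $r$ all contain $r$, so they are nested. Let $A_r\subseteq T_r$ be the largest of them, with $A_r=\emptyset$ if the chain is empty. Write a nonempty chain as
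$$A_r=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_d.$$
Its *layers* are the sets $L_i=X_{i-1}-X_i$ for $1\le i\le d$. They are pairwise disjoint subsets of $T_r-\{r\}$.

Since $C$ is a centroid tree, $w(X_i)\le\frac12w(X_{i-1})$. Hence, for $1\le i\le d$,
$$w(X_i)\le2^{-i}\,w(A_r)\qquad\text{and}\qquad w(X_i)\le w(L_i).\tag{1}$$

## 3 Approximation guarantees for centroid trees

### 3.1 General trees

The second inequality in (1) already gives the factor $2$.

*Proof of Theorem 1.1.* If the chain of $r$ is nonempty, then
$$c(r)\le w(A_r)+\sum_{i=1}^dw(L_i)\le2\,w(T_r)-w(r).$$
The resulting bound on $c(r)$ is trivial for an empty chain. Summing over $r$ gives $\mathtt{cost}(C)\le2\cdot\mathtt{cost}(T)-m$. ∎

### 3.2 Trees with bounded degrees

Put
$$\rho=1+\tfrac12+\dots+2^{-\Delta}=2-2^{-\Delta}.$$
We now choose, for each member of a chain, which of the two inequalities in (1) to use.

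**Lemma 3.1.** *For every vertex $r$,*
$$c(r)\le\rho\cdot w(A_r)+\sum_{s\text{ child of }r}w(T_s-A_s).$$

*Proof.* We may assume that the chain of $r$ is nonempty. Call one of its layers *blocked* if it meets $A_s$ for some child $s$ of $r$, and *free* otherwise.

For each child $s$, the set $A_s$ meets at most one layer. Indeed, suppose it meets $L_i$ and $L_j$ with $i<j$. Then $A_s$ is a cluster with a vertex outside $X_i$ (in $L_i$) and a vertex inside $X_i$ (in $L_j$). Clusters are nested or disjoint, so $X_i\subseteq A_s\subseteq T_s$. This is impossible, since $r\in X_i$ and $r\notin T_s$.

Thus at most $\Delta$ layers are blocked. Their indices are distinct positive integers, so the first inequality in (1) gives
$$w(X_0)+\sum_{i:\,L_i\text{ blocked}}w(X_i)\le\rho\cdot w(A_r).$$

The free layers are disjoint, lie in $T_r-\{r\}=\bigcup_sT_s$, and avoid every $A_s$, where $s$ ranges over the children of $r$. So the second inequality in (1) gives
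$$\sum_{i:\,L_i\text{ free}}w(X_i)\le\sum_{i:\,L_i\text{ free}}w(L_i)\le\sum_{s\text{ child of }r}w(T_s-A_s).$$
Adding the two bounds proves the lemma. ∎

*Proof of Theorem 1.2.* Sum Lemma 3.1 over all $r$ and apply Lemma 2.1. Each vertex is a child of at most one vertex, so
$$\mathtt{cost}(C)\le\sum_{r\in V}\bigl(\rho\cdot w(A_r)+w(T_r-A_r)\bigr)\le\rho\sum_{r\in V}w(T_r)=\rho\cdot\mathtt{cost}(T).$$
The second inequality uses $A_r\subseteq T_r$ and $\rho\ge1$. The theorem follows by taking $C$ to be a centroid tree of largest cost and $T$ to be optimal. ∎

## 4 Approximation guarantees for $\alpha$-centroid trees

The centroid property entered the argument only through (1).

*Proof of Theorem 1.3.* Let $C$ be an $\alpha$-centroid tree, and define chains and layers as before. Now $w(X_i)\le\alpha\,w(X_{i-1})$, so (1) becomes
$$w(X_i)\le\alpha^i\,w(A_r)\qquad\text{and}\qquad w(X_i)\le\frac{\alpha}{1-\alpha}\,w(L_i).$$
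The count of blocked layers does not involve the weights. The proof of Lemma 3.1 therefore gives
$$c(r)\le\frac{1-\alpha^{\Delta+1}}{1-\alpha}\,w(A_r)+\frac{\alpha}{1-\alpha}\sum_{s\text{ child of }r}w(T_s-A_s).$$
Replace both coefficients by the larger one and sum over $r$, as in the proof of Theorem 1.2. ∎

## 5 Conclusions

We derived the ratio $2-2^{-\Delta}$ by summing one inequality over the vertices of an optimal search tree. The degree is used only once, to bound the number of blocked layers in a chain.

Berendsohn et al. [2] ask for the best constant $\gamma$ in a bound $\mathtt{cent}\le\gamma\cdot\mathtt{OPT}+o(\mathtt{OPT})$, for total weight $1$ and fixed $\Delta\ge3$. They place it between $2-4\cdot2^{-\Delta}$ and $2-2^{-\Delta}$, and we do not narrow this gap. The last inequality in our proof of Theorem 1.2 discards the quantity $(\rho-1)\sum_rw(T_r-A_r)$. It would be interesting to know whether keeping it leads to a smaller constant when $\mathtt{OPT}$ is large.
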